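\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{MOD}[THM]{Model}
\newtheorem{DEF}[THM]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Asymptotic cones for the orthant model]{Asymptotic cones for the orthant model\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the orthant model on $\Z^d$, $d\ge2$, together with a wider class of degenerate random environments. For every $p$ above the critical value $p_c$, we show that the filled forward cluster is asymptotic to a convex cone containing no line, and that the bi-connected cluster is finite. The cone is continuous and strictly monotone in $p$, and for the orthant model it opens to a half-space as $p\downarrow p_c$. This extends a planar theorem of Holmes and Salisbury to all dimensions, apart from the behaviour of the bi-connected cluster at the critical points themselves. It also proves the conjectured equality of two critical probabilities.
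\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

This paper concerns the \emph{orthant model}, a random directed graph on $\Z^d$, and a class of \emph{degenerate random environments} that contains it. These graphs describe the steps available to random walks in non-elliptic random environments. Every site connects to infinitely many others, so the phase transition is one of geometry. Holmes and Salisbury \cite{HS2} described this transition for $d=2$, using planar duality with oriented percolation. Our aim is to describe it for all $d$.

Fix $d\ge 2$. Let $\mc{E}_+=\{e_1,\dots,e_d\}$, $\mc{E}_-=-\mc{E}_+$ and $\mc{E}=\mc{E}_+\cup\mc{E}_-$. We write $o$ for the origin, $\one=e_1+\dots+e_d$, and $x^{[i]}=x\cdot e_i$. Distances are measured in the norm $|x|=\max_i|x^{[i]}|$, and $\Lambda_r=[-r,r]^d$. An \emph{environment} assigns a set $\mc{G}_x\subset\mc{E}$ to each $x\in\Z^d$, and we draw an arrow from $x$ to $x+e$ for each $e\in\mc{G}_x$.

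Let $(U_x)_{x\in\Z^d}$ be i.i.d.~uniform on $(0,1)$. Independently, let $(E_x,F_x)_{x\in\Z^d}$ be i.i.d.~pairs of subsets of $\mc{E}$. The environments for all $p\in[0,1]$ are coupled by setting
\begin{equation}
\label{eq:coupling}
\mc{G}_x=\begin{cases}E_x,&\text{if }U_x<p,\\ F_x,&\text{otherwise,}\end{cases}
\qquad\qquad
\mc{G}^*_x=\begin{cases}E_x,&\text{if }U_x<p,\\ \mc{E},&\text{otherwise.}\end{cases}
\end{equation}

\begin{MOD}[The orthant model]
\label{mod:orthant}
$E_x=\mc{E}_+$ and $F_x=\mc{E}_-$. In this case $\mc{G}^*$ is called the \emph{half-orthant model}.
\end{MOD}

\begin{MOD}[The general model]
\label{mod:general}
Almost surely $e_1\in E_x\subset\mc{E}_+$, and $F_x$ contains every $e\in\mc{E}$ for which $\mP(e\in E_o)<1$.
\end{MOD}

Model \ref{mod:general} is the class defined by Condition 1 of \cite{HS3}. It includes Model \ref{mod:orthant}. It also includes $E_x=\{e_1\}$, $F_x=\mc{E}\setminus\{e_1\}$, which for $d=2$ is Model 1.2 of \cite{HS2}, after rotating and replacing $p$ by $1-p$.

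\begin{DEF}
A path is \emph{open} if it follows arrows. The \emph{forward cluster} $\mc{C}_x$ is the set of sites reached from $x$ by open paths of $\mc{G}$. The \emph{backward cluster} is $\mc{B}_x=\{y:x\in\mc{C}_y\}$, and the \emph{bi-connected cluster} is $\mc{M}_x=\mc{B}_x\cap\mc{C}_x$. The corresponding clusters of $\mc{G}^*$ are $\mc{C}^*_x$, $\mc{B}^*_x$ and $\mc{M}^*_x$.
\end{DEF}

The cluster $\mc{C}^*_o$ decreases with $p$, whereas $\mc{C}_o$ need not be monotone. Let $L_x=\inf\{k\in\Z:x+ke_1\in\mc{C}_o\}$. We will use the following facts about Model \ref{mod:general}, from \cite[Theorems 1 and 2]{HS3}. For each $p\in(0,1)$,
\begin{equation}
\label{eq:fill}
\mc{C}^*_o=\{x+ke_1:x\in\mc{C}_o,\ k\in\Z,\ k\ge0\}\quad\text{a.s.},
\end{equation}
so we call $\mc{C}^*_o$ the \emph{filled} forward cluster. Moreover there is a $p_c\in(0,1)$ such that
\begin{equation}
\label{eq:pc}
p<p_c\ \Rightarrow\ \mc{C}^*_o=\Z^d\text{ a.s.},\qquad
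p>p_c\ \Rightarrow\ \text{every $L_x$ is finite a.s.}
\end{equation}

For the planar orthant model with $p\ge1/2$, $\mc{C}_o^*$ is $\mc{C}_o$ with its finite holes filled in, and the main theorem of \cite{HS2} has three parts. First, $\mc{M}_o$ is infinite with positive probability exactly when $1-p_c\le p\le p_c$. Second, $\mc{C}^*_o$ is strictly decreasing for $p\ge p_c$. Third, for $p>p_c$ its two boundaries have asymptotic slopes, which are strictly monotone and tend to $-1$ as $p\downarrow p_c$.

Less has been known for $d\ge3$, where \eqref{eq:pc} says nothing about how fast the boundary of $\mc{C}_o^*$ rises. For the orthant model with $p$ near 1, a shape theorem and the finiteness of $\mc{M}_o$ were proved in \cite{HS4}. For $\eta\in[0,1]$ let $V_\eta=\{x\in\R^d:x\cdot\one\ge\eta\|x\|_1\}$ and
\[
\tilde p_c(\eta)=\inf\{p:\text{a.s. }\mc{C}_o\subset V_\eta-n\one\text{ for some }n\},
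\qquad \tilde p_c=\lim_{\eta\downarrow0}\tilde p_c(\eta).
\]
Beekenkamp \cite{Bee} proved that the least such $n$ has an exponential tail when $p>\tilde p_c(\eta)$, and extended the shape theorem to $p>\tilde p_c$. One has $p_c\le\tilde p_c$. Equality was conjectured in \cite{Bee,HS5}, and was known only for $d=2$.

The following notion replaces that of an asymptotic slope.

\begin{DEF}
A set $S\subset\Z^d$ has \emph{asymptotic cone} $K$ if, for every $\eps>0$, only finitely many $y\in S$ satisfy $\dist(y,K)\ge\eps|y|$, and only finitely many $y\in\Z^d\setminus S$ satisfy $\dist(y,\R^d\setminus K)\ge\eps|y|$. A closed convex cone is \emph{pointed} if it contains no line.
\end{DEF}

Our first result concerns the orthant model. Here and below, $C$ and $c$ denote positive finite constants that do not depend on $n$ or $y$.

\begin{THM}
\label{thm:orthant}
For Model \ref{mod:orthant}, in every dimension $d\ge2$, the following hold.
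\begin{enumerate}[label={\emph{(\Roman*)}}]
\item If $1-p_c<p<p_c$ then $\mc{M}_o$ is infinite with positive probability. If $p>p_c$ or $p<1-p_c$ then $\mc{M}_o$ is a.s.~finite, and $\mP(\mc{M}_o\not\subset\Lambda_n)\le Ce^{-cn}$.
\item If $p_c\le p_1<p_2\le1$ then $\mc{C}^*_o(p_1)\supsetneq\mc{C}^*_o(p_2)$ a.s. The difference contains all but finitely many sites of some non-empty open cone.
\item If $p_c<p<1$ then $\mc{C}^*_o$ a.s.~has a deterministic asymptotic cone $K_p$, which is closed, convex and pointed. For $p_c<p_1<p_2<1$ we have $K_{p_2}\setminus\{o\}\subset\inte K_{p_1}$, and
\[
\bigcup_{p_c<p<1}K_p=\{x\in\R^d:x\cdot\one>0\}\cup\{o\}.
\]
\item $p_c=\tilde p_c(0)=\tilde p_c$, and $\tilde p_c(\eta)$ is continuous in $\eta$.
\end{enumerate}
\end{THM}

One part of the planar theorem is not extended. For $d\ge3$ we do not decide whether $\mc{M}_o$ can be infinite at $p=p_c$ or $p=1-p_c$. Our proof of (I) shows that it can be if $\mc{C}^*_o(p_c)=\Z^d$ a.s. That statement is conjectured in \cite{HS3}, and we do not prove it.

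Most of Theorem \ref{thm:orthant} will follow from our second result, which requires no symmetry.

\begin{THM}
\label{thm:general}
For Model \ref{mod:general} there are closed convex cones $K_p$, $0<p<1$, with $e_1\in\inte K_p$ and the following properties.
\begin{enumerate}[label={\emph{(\alph*)}}]
\item $K_p=\R^d$ for $p<p_c$, and $K_p$ is pointed for $p>p_c$. The cone $K_{p_c}$ contains a line but is not $\R^d$.
\item $K_{p_2}\setminus\{o\}\subset\inte K_{p_1}$ whenever $p_1<p_2$. Each $K_p$ is the closure of $\bigcup_{p'>p}K_{p'}$, and $K_p=\bigcap_{p'<p}K_{p'}$ if $p\ne p_c$.
\item Let $W\subset\inte K_p$ be compact. For all real $n\ge1$ and all $y\in nW\cap\Z^d$,
\begin{equation}
\label{eq:inside}
\mP(\text{$\mc{G}^*$ has an open path from $o$ to $y$ of at most $Cn$ steps})\ge1-Ce^{-cn}.
\end{equation}
\item Let $p>p_c$ and $\eps>0$. If $\dist(y,K_p)\ge\eps|y|$ then $\mP(y\in\mc{C}^*_o)\le Ce^{-c|y|}$.
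\item Let $p>p_c$. Then $\mP(\mc{M}^*_o\not\subset\Lambda_n)\le Ce^{-cn}$. Almost surely, $\mc{C}^*_o$ and $\mc{B}^*_o$ have asymptotic cones $K_p$ and $-K_p$, and for every $v\in\Z^d$,
\[
n^{-1}L_{nv}\to\zeta(v):=\min\{t\in\R:v+te_1\in K_p\}.
\]
\end{enumerate}
\end{THM}

These theorems answer Open Problems 1 and 2 of \cite{HS3}, Open Problems 1--3 of \cite{HS4}, and Open Problems 1 and 2 of \cite{Bee} (numbering refers to the arXiv versions). Parts (a) and (c) also show that graph distances in $\mc{G}^*$ have exponential tails for every $p<p_c$. For the half-orthant model these distances were treated in \cite{BHH} when $p$ is below the planar critical value, or $1-p$ is above the site percolation threshold.

In Section \ref{sec:cone} we define $K_p$ using connections that have high probability inside a cube, and show that a probability bounded away from zero gives the same cone. In Section \ref{sec:coupling} we show that lowering $p$ moves the boundary of the cluster by a linear amount. Section \ref{sec:critical} contains the proof of Theorem \ref{thm:general}, and Section \ref{sec:orthant} that of Theorem \ref{thm:orthant}.

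The coupling of Section \ref{sec:coupling} is modelled on Durrett's proof that the edge speed of planar oriented percolation is strictly monotone \cite{Dur}. Our block arguments are of a standard type (see e.g.~\cite{Kes}). The idea of accumulating occasional gains into a change of speed appears, for planar oriented percolation, in \cite{DTT}. We do not use the results of \cite{Bee} or \cite{HS4}.

\section{General models: The cone $K_p$}
\label{sec:cone}

In Sections \ref{sec:cone}--\ref{sec:critical} we consider Model \ref{mod:general}, and open paths are those of $\mc{G}^*$, whose law is denoted by $\mP_p$. The step $e_1$ is therefore always available. A site $x$ is \emph{full} if $\mc{G}^*_x=\mc{E}$. We write ``$x\to y$ in $D$'' if some open path from $x$ to $y$ has all its sites in $D$. This event depends only on the environment in $D$. Set
\[
\tau_p(y,r)=\mP_p(o\to y\text{ in }\Lambda_r),\qquad \tau_p(y)=\mP_p(y\in\mc{C}^*_o).
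\]
Both are non-increasing in $p$, and $\tau_p(y,r)$ is a polynomial in $p$. We fix an arbitrary $p_0<1$ and take all parameters in $(0,p_0)$.

We first need a way to correct small errors of position. The path used is like those in \cite[Lemma 1]{HS3}.

\begin{LEM}
\label{lem:link}
There is a $b=b(d,p_0)\ge2$ with the following property. Let $r>0$, and let $a,a'\in\Z^d$ satisfy $|a'-a-bre_1|\le r$. With probability at least $1-e^{-r}$ there is an open path from $a$ to $a'$ that is monotone in each coordinate.
\end{LEM}

\begin{proof}
Start at $a$. At a full site, move one of the last $d-1$ coordinates towards that of $a'$. At any other site, take the step $e_1$. Stop when the last $d-1$ coordinates agree with those of $a'$. No site is visited twice, so the number $Y$ of $e_1$ steps is a sum of at most $(d-1)r$ independent geometric variables. Fix $t>0$ with $p_0e^t<1$. Then
\[
\mP_p(Y>(b-1)r)\le\Big(\frac{1-p_0}{1-p_0e^t}\Big)^{(d-1)r}e^{-t(b-1)r}\le e^{-r}
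\]
if $b$ is large. Since $(a'-a)^{[1]}\ge(b-1)r$, when $Y\le(b-1)r$ we can finish with $e_1$ steps.
\end{proof}

Call a pair $(a,a')$ as in Lemma \ref{lem:link} an \emph{$r$-link}, and call it \emph{open} if such a path exists. The path lies in $a+\Lambda_{2br}$ and has at most $2dbr$ steps. For fixed $\rho,A>0$, a union bound gives
\begin{equation}
\label{eq:links}
\mP_p(\text{every $\rho n$-link starting in $\Lambda_{An}$ is open})\ge1-Ce^{-cn},\qquad n\ge1.
\end{equation}

\begin{DEF}
A point $x\in\R^d$ is \emph{attainable} at $p$ if there are $A<\infty$ and $v_n\in\Z^d$ such that $v_n/n\to x$ and $\tau_p(v_n,An)\to1$. We define $K_p$ to be the closure of the set of attainable points.
\end{DEF}

Sums of attainable points are attainable, by concatenating paths. So are positive multiples, by using $v_{\lceil tn\rceil}$. By Lemma \ref{lem:link}, all points of $be_1+\inte\Lambda_1$ are attainable. Thus $K_p$ is a closed convex cone, non-increasing in $p$, with $e_1\in\inte K_p$. In particular $K_p+te_1\subset\inte K_p$ for $t>0$, and $-e_1\in K_p$ only if $K_p=\R^d$. A convex set contains the interior of its closure, so every point of $\inte K_p$ is attainable.

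We now give a finite-size criterion for membership of $K_p$. For $x\ne o$, call $v\in\Z^d\setminus\{o\}$ a \emph{$\delta$-witness} for $x$ at $p$ if
\[
\Big|\frac{v}{|v|}-\frac{x}{|x|}\Big|<\delta\qquad\text{and}\qquad\tau_p(v,2|v|)>1-\delta.
\]
An attainable $x\ne o$ has a $\delta$-witness for every $\delta>0$. Indeed, fix an integer $N\ge2A/|x|$ and take $v=Nv_n$ with $n$ large. Then $An\le|v|$, and concatenating $N$ paths gives $\tau_p(v,2|v|)\ge1-N(1-\tau_p(v_n,An))$. The next lemma is a converse, away from the ray $J=\{-te_1:t\ge0\}$.

\begin{LEM}
\label{lem:block}
Let $x\in\R^d\setminus J$ and $\eps>0$. There is a $\delta>0$, not depending on $p$, such that if $x$ has a $\delta$-witness at $p$ then \eqref{eq:inside} holds for $W=x+2b\eps e_1+\Lambda_\eps$. In particular $x+2b\eps e_1\in K_p$.
\end{LEM}

\begin{proof}
It suffices to treat large $n$, and by scaling we may assume $|x|=1$. Let $v$ be the witness and $w=|v|e_1$. Since $x\notin J$, there is a linear functional $\ell$ with $\ell(x)\ge2$ and $\ell(e_1)\ge2$. If $\delta$ is small then $\ell(v),\ell(w)\ge|v|$. So there is an integer $M$, depending only on $x$, such that any sum of at least $M$ vectors from $\{v,w\}$ has norm greater than $4|v|$.

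Set $Z_0=o$. If $Z_k\to Z_k+v$ in $Z_k+\Lambda_{2|v|}$, set $Z_{k+1}=Z_k+v$. Otherwise say that step $k$ \emph{fails}, and set $Z_{k+1}=Z_k+w$. In either case there is an open path from $Z_k$ to $Z_{k+1}$ of at most $(4|v|+1)^d$ steps.

Let $N=\lfloor n/|v|\rfloor$. A prescribed pattern of failures among the first $N$ steps determines $Z_0,\dots,Z_N$. If it has $j$ failures then, by taking every $M$th one, we find at least $j/M$ whose cubes are disjoint. So the pattern has probability at most $\delta^{j/M}$. The probability of at least $\eps N/4$ failures is therefore at most $2^N\delta^{\eps N/(4M)}$, which is at most $e^{-N}$ if $\delta$ is small. If there are fewer failures, then
\[
|Z_N-nx|\le|Z_N-Nv|+|Nv-nx|\le\eps n/2+\delta n+|v|\le\eps n,
\]
provided $\delta\le\eps/4$ and $n\ge4|v|/\eps$. In that case $(Z_N,y)$ is a $2\eps n$-link starting in $\Lambda_n$, for each $y\in nW\cap\Z^d$. Now apply \eqref{eq:links}.
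\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(c)]
Let $u\in(\inte K_p)\setminus J$. For small $\eps$, the point $x=u-2b\eps e_1$ lies in the same open set, so it has a $\delta$-witness for every $\delta$. By Lemma \ref{lem:block}, \eqref{eq:inside} holds for $u+\Lambda_\eps$. By compactness it holds for every compact $W\subset(\inte K_p)\setminus J$.

If $W$ meets $J$ then $K_p=\R^d$. Choose $R>\max_{u\in W}|u|$, and travel from $o$ to $y$ by way of $\lceil Rn\rceil e_2$. After division by $n$, the two displacements lie in the compact sets $[R,R+1]e_2$ and $W-[R,R+1]e_2$. These avoid $J$, so the first case applies to both.
\end{proof}

\begin{COR}
\label{cor:right}
$K_p$ is the closure of $\bigcup_{p'>p}K_{p'}$.
\end{COR}

\begin{proof}
Let $x\in(\inte K_p)\setminus J$ and $\eps>0$, and take $\delta$ from Lemma \ref{lem:block}. By continuity, a $\delta$-witness for $x$ at $p$ is also one at some $p'>p$. Hence $x+2b\eps e_1\in K_{p'}$. Such points are dense in $K_p$. The other inclusion is monotonicity.
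\end{proof}

The next result shows that, inside a cube, displacements outside $K_p$ have vanishing probability. The idea is to travel along the boundary of $K_p$ and to make such a displacement whenever it is available. A positive rate of success would give an attainable direction outside $K_p$.

\begin{PRP}
\label{prp:zeroone}
Let $0<A<\infty$. Suppose that, along some sequence of integers $n\to\infty$, we have $y_n\in\Z^d$, $y_n/n\to y$ and $\pi_n:=\tau_p(y_n,An)\to\pi>0$. Then $y\in K_p$.
\end{PRP}

\begin{proof}
We may assume $|y_n|\le An$, so $|y|\le A$. Suppose that $y\notin K_p$. Choose $u\in\inte K_p$ that is not a multiple of $y$. The segment from $u$ to $y$ meets $\partial K_p$ at a point $x\ne o$. Let $\ell$ be a non-zero linear functional supporting $K_p$ at $x$, so that $\ell(x)=0$, $\ell\ge0$ on $K_p$, and $\ell>0$ on $\inte K_p$. Then $\ell(y)<0$. Also $\ell(e_1)>0$, so $x$ is not a multiple of $e_1$. Replacing $x$ by a large positive multiple, we may assume that
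\[
|x|\ge5A\qquad\text{and}\qquad z:=x+\pi y\notin J.
\]
We will show that $z$ has a $\delta$-witness for every $\delta>0$. Lemma \ref{lem:block} then gives $z\in K_p$, since $K_p$ is closed. This contradicts $\ell(z)=\pi\ell(y)<0$.

Given $\delta$, we will take $\rho\in(0,A)$ small, then an integer $N$ large, and then $n$ large in the given sequence. There is an attainable point at distance less than $\rho$ from $x$. So there are $A'<\infty$ and $v_n\in\Z^d$ such that $\tau_p(v_n,A'n)\to1$, and $|v_n-nx|\le\rho n$ for large $n$. Set $Z_0=o$, let $\xi_k$ be the indicator of $\{Z_k\to Z_k+y_n\text{ in }Z_k+\Lambda_{An}\}$, and set
\[
Z_{k+1}=Z_k+\xi_ky_n+v_n.
\]
Choose $i$ with $|x^{[i]}|=|x|$. Whatever the $\xi_k$ are, the $i$th coordinate of each increment has the sign of $x^{[i]}$ and has size at least $(4A-\rho)n>2An$. The cubes $Z_k+\Lambda_{An}$ are therefore disjoint, and the $\xi_k$ are i.i.d.~Bernoulli$(\pi_n)$. Consider the following events:
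\begin{enumerate}[label=(\roman*)]
\item $|\xi_0+\dots+\xi_{N-1}-N\pi_n|\le\rho N/A$;
\item $a\to a+v_n$ in $a+\Lambda_{A'n}$, for every $a=jy_n+kv_n$ with integers $0\le j,k\le N$;
\item every $4\rho Nn$-link starting in $\Lambda_{2|z|Nn}$ is open.
\end{enumerate}
By Chebyshev's inequality, (i) fails with probability at most $A^2/(\rho^2N)$. For fixed $\rho$ and $N$, the probabilities of (ii) and (iii) tend to 1 as $n\to\infty$. So we can arrange that all three hold with probability greater than $1-\delta$. Assume that they do.

Since $|z|\ge4A$, we have $|x|+A\le|z|+2A\le\frac32|z|$. Thus the points $a$ in (ii), which include $Z_0,\dots,Z_N$, satisfy $|a|\le(\frac32|z|+\rho)Nn\le2|z|Nn$. By (i), for large $n$,
\[
|Z_N-Nnz|\le N|v_n-nx|+\frac{\rho N}{A}|y_n|+N|\pi_ny_n-\pi ny|\le3\rho Nn.
\]
Let $v$ be a site nearest to $Nn(z+4b\rho e_1)$; it is not random. For large $n$, the pair $(Z_N,v)$ is a $4\rho Nn$-link. By (ii), (iii) and the definition of the $\xi_k$, we have $o\to v$ in $\Lambda_R$, where
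\[
R=\big(\tfrac32|z|+\rho+8b\rho\big)Nn+(A+A')n.
\]
On the other hand $|v|\ge(|z|-4b\rho)Nn-1$. If $\rho$ is small and $N,n$ are large, then $R\le2|v|$, and $v/|v|$ is at distance less than $\delta$ from $z/|z|$. So $v$ is a $\delta$-witness for $z$.
\end{proof}

\section{Coupling and strict monotonicity}
\label{sec:coupling}

We now lower $p$ in one hyperplane at a time, and show that each hyperplane gains one step in direction $-e_1$ with a fixed probability. In contrast to \cite{Dur}, a path may cross a hyperplane many times. We handle this by translating only the part of the path that follows its last visit to an explored set.

\begin{PRP}
\label{prp:coupling}
Let $p_1<p_2$ and $s=1-p_1/p_2$. Let $y\in\Z^d$, $j\in\{2,\dots,d\}$ and $m=|y^{[j]}|$, and let $X$ be Binomial$(m,s)$. Then for every $R\ge0$,
\[
\tau_{p_1}(y,R+m)\ge\mE\big[\tau_{p_2}(y+Xe_1,R)\big].
\]
\end{PRP}

\begin{proof}
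Write $h(z)=\pm z^{[j]}$, with the sign chosen so that $h(y)=m$. Let $\mP^{(k)}$ be the product law in which the sites with $1\le h(z)\le k$ have parameter $p_1$, and all others have parameter $p_2$. It is invariant under translation by $e_1$. We obtain $\mP^{(k+1)}$ from $\mP^{(k)}$ by making each site of $\{h=k+1\}$ full with probability $s$, independently of everything else. Let $f_k(u,R)=\mP^{(k)}(o\to u\text{ in }\Lambda_R)$. We claim that for $0\le k<m$, $h(u)=m$ and $R\ge0$,
\begin{equation}
\label{eq:onestep}
f_{k+1}(u,R+1)\ge(1-s)f_k(u,R)+sf_k(u+e_1,R).
\end{equation}
Since $f_0=\tau_{p_2}$ and $f_m\le\tau_{p_1}$, iterating \eqref{eq:onestep} proves the proposition.

Sample an environment from $\mP^{(k)}$. Let $S$ be the set of $z$ such that $o\to z$ in $\Lambda_R\cap\{h\le k\}$. Let $T$ be the set of sites of $\Lambda_R\cap\{h=k+1\}$ that receive an arrow from $S$. The event that $(S,T)$ takes a given value depends only on the environment in that $S$. So, given $(S,T)$, the environment off $S$ has its original law.

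If $o\to u+e_1$ in $\Lambda_R$ then, by considering the last visit of the path to $S$, we see that
\[
a\to u+e_1\text{ in }\Lambda_R\setminus S\quad\text{for some }a\in T.
\]
The set $(\Lambda_R\setminus S)-e_1$ is also disjoint from $S$, because $z\in S$ and $z+e_1\in\Lambda_R$ imply $z+e_1\in S$. By translation invariance, the displayed event has the same conditional probability given $(S,T)$ as
\[
F=\{a-e_1\to u\text{ in }(\Lambda_R\setminus S)-e_1\text{ for some }a\in T\}.
\]
Hence $\mP^{(k)}(F)\ge f_k(u+e_1,R)$.

On $F$, choose the first such $a$ in a fixed ordering. We have $o\to a$ in $\Lambda_R$. With conditional probability $s$, the site $a$ is made full when we pass to $\mP^{(k+1)}$, and then $o\to u$ in $\Lambda_{R+1}$. No arrow is removed in this passage. Writing $G$ for the event that $o\to u$ in $\Lambda_R$ beforehand, we get
\[
f_{k+1}(u,R+1)\ge\mP^{(k)}(G)+s\mP^{(k)}(F\setminus G)\ge(1-s)\mP^{(k)}(G)+s\mP^{(k)}(F).
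\]
This proves \eqref{eq:onestep}.
\end{proof}

\begin{COR}
\label{cor:strict}
Let $p_1<p_2$ and $s=1-p_1/p_2$. If $x\in K_{p_2}$ and $j\ge2$ then $x-s|x^{[j]}|e_1\in K_{p_1}$. Consequently $K_{p_2}\setminus\{o\}\subset\inte K_{p_1}$.
\end{COR}

\begin{proof}
For the first claim we may assume that $x^{[j]}\ne0$ and that $x$ is attainable at $p_2$. Take $A$ and $v_n$ from the definition, so that $|v_n|\le An$ for large $n$. Let $0<t<s|x^{[j]}|$, and let $X_n$ be Binomial$(|v_n^{[j]}|,s)$. Since $e_1$ steps are always available, Proposition \ref{prp:coupling} with $R=2An$ gives
\[
\tau_{p_1}(v_n-\lfloor tn\rfloor e_1,3An)\ge\mP(X_n\ge tn)\,\tau_{p_2}(v_n,An)\to1.
\]
So $x-te_1\in K_{p_1}$, and we let $t\uparrow s|x^{[j]}|$.

The second claim follows when $x$ is not a multiple of $e_1$, since $K_{p_1}+te_1\subset\inte K_{p_1}$ for $t>0$. Positive multiples of $e_1$ are always interior. If $-e_1\in K_{p_2}$ then both cones are $\R^d$.
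\end{proof}

\section{Critical probabilities for general models}
\label{sec:critical}

Proposition \ref{prp:zeroone} concerns paths confined to a cube. When $K_p$ is pointed we can remove this restriction, by cutting a long path into pieces. Fix $p$ and $\rho\in(0,\frac14]$. For an integer $n\ge1$, an \emph{$n$-segment} is an open path in $a+\Lambda_n$ from a site $a$ to a site $a'$ with $|a'-a|=n$. It is \emph{stray} if $\dist(a'-a,K_p)\ge\rho n$. Let $D_n$ be the event that some stray $n$-segment starts in $[0,n)^d$. This event depends only on the environment in $\Lambda_{2n}$.

\begin{LEM}
\label{lem:stray}
$\mP_p(D_n)\to0$ as $n\to\infty$.
\end{LEM}

\begin{proof}
Suppose not, and choose $r>0$ with $2br<\rho$. For a segment as in $D_n$, the pair $(a/n,(a'-a)/n)$ lies in the compact set
\[
[0,1]^d\times\{u:|u|=1,\ \dist(u,K_p)\ge\rho\}.
\]
Cover this set by finitely many balls of radius $r/4$ centred in it. For some centre $(\alpha,u)$ and infinitely many $n$, the following event has probability bounded away from zero: $a\to a'$ in $\Lambda_{2n}$ for some sites with $|a-n\alpha|\le rn/2$ and $|a'-n(\alpha+u)|\le rn/2$.

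Let $w_n$ and $w'_n$ be sites nearest to $n(\alpha-bre_1)$ and $n(\alpha+u+bre_1)$. For large $n$, both $(w_n,a)$ and $(a',w'_n)$ are $rn$-links with endpoints in $\Lambda_{3n}$. By \eqref{eq:links} and translation invariance, $\tau_p(w'_n-w_n,6n)$ does not tend to 0. Proposition \ref{prp:zeroone} gives $u+2bre_1\in K_p$. This contradicts $\dist(u,K_p)\ge\rho$.
\end{proof}

We will use the van den Berg--Kesten--Reimer inequality \cite{Rei}, in the following form. For finitely many independent finite-valued variables, the probability that events $G_1,\dots,G_k$ are guaranteed by the values of pairwise disjoint sets of the variables is at most $\prod_i\mP(G_i)$.

\begin{PRP}
\label{prp:outside}
Suppose that $K_p$ is pointed, and let $\eps>0$. For all $p'$ in some neighbourhood of $p$, and all $y\in\Z^d$ with $\dist(y,K_p)\ge\eps|y|$, we have $\tau_{p'}(y)\le Ce^{-c|y|}$.
\end{PRP}

\begin{proof}
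Since $K_p$ is pointed, some linear functional is strictly positive on $K_p\setminus\{o\}$. So there is a $B<\infty$ such that $\sum_i|x_i|\le B|\sum_ix_i|$ for any finitely many $x_i\in K_p$. Choose $\rho\le\frac14$ with $12B\rho<\min(\eps,1)$, and then $\delta>0$ with $2\cdot3^d\delta^\rho\le e^{-1}$. By Lemma \ref{lem:stray} we may fix $n$ with $\mP_p(D_n)<\delta$. By continuity, the same event satisfies $\mP_{p'}(D_n)<\delta$ for all $p'$ near $p$.

It suffices to treat $|y|\ge(1+1/\rho)n$. Take a self-avoiding open path from $o$ to $y$, and cut it each time it first reaches distance $n$ from the previous cut. This produces $m$ consecutive $n$-segments, followed by a remainder with displacement of norm less than $n$. Here $m\ge|y|/n-1\ge1/\rho$.

We claim that at least $\rho m$ segments are stray. Suppose otherwise. For each segment that is not stray, choose a point of $K_p$ within $\rho n$ of its displacement, and let $x\in K_p$ be the sum of these points. Then
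\[
B|x|\ge(1-\rho)^2mn\ge mn/2,\qquad |y-x|\le\rho mn+\rho mn+n\le3\rho mn\le6B\rho|x|.
\]
It follows that $|x|\le2|y|$, so $\dist(y,K_p)\le12B\rho|y|<\eps|y|$. This contradiction proves the claim.

Each segment starts in a block $nz+[0,n)^d$ with $z\in\Z^d$. The first $z$ is $o$, and successive ones differ by at most 1 in norm. For given $m$ there are thus at most $3^{dm}$ sequences of blocks, and at most $2^m$ choices for the set of stray segments. A segment is guaranteed to be open by the environments at its sites other than the last, and these sets of sites are disjoint. Applying the van den Berg--Kesten--Reimer inequality to translates of $D_n$ gives
\[
\tau_{p'}(y)\le\sum_{m\ge|y|/n-1}3^{dm}2^m\delta^{\rho m}\le\sum_{m\ge|y|/n-1}e^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (c) was proved in Section \ref{sec:cone}.

(a) Suppose that $K_p$ contains a line, and let $p'<p$. By Corollary \ref{cor:strict}, $\inte K_{p'}$ contains a pair of points $\pm x$, so $K_{p'}=\R^d$. Applying (c) with $W=\Lambda_1$ and $n\to\infty$ gives $\tau_{p'}(y)=1$ for every $y$. By \eqref{eq:fill} and \eqref{eq:pc}, $p'\le p_c$. Hence $p\le p_c$.

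Suppose instead that $K_p$ is pointed. Then $-e_1\notin K_p$, so by Proposition \ref{prp:outside} we have $\tau_{p'}(-ne_1)\to0$ for some $p'<p$. By \eqref{eq:pc}, $p>p'\ge p_c$.

Thus $K_p$ is pointed if and only if $p>p_c$. In particular $K_{p_c}$ contains a line, and so $K_p=\R^d$ for $p<p_c$. The set $\bigcup_{p>p_c}K_p$ is convex and omits $-e_1$, so its closure is not $\R^d$. That closure is $K_{p_c}$, by Corollary \ref{cor:right}.

(b) By Corollaries \ref{cor:right} and \ref{cor:strict}, only the last claim remains. It is trivial for $p<p_c$. Let $p>p_c$ and $\eps>0$. By Proposition \ref{prp:outside}, for $p'$ near $p$ every point $x$ attainable at $p'$ satisfies $\dist(x,K_p)\le\eps|x|$. The same then holds on $K_{p'}$, and $\eps$ is arbitrary.

(d) This follows from (a) and Proposition \ref{prp:outside}.

(e) Since $K_p$ is pointed, compactness gives an $\eps>0$ such that, for each $y$, one of $\pm y$ is at distance at least $\eps|y|$ from $K_p$. Now $\mP(y\in\mc{B}^*_o)=\tau_p(-y)$, so (d) gives
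\[
\mP(y\in\mc{M}^*_o)\le\min\big(\tau_p(y),\tau_p(-y)\big)\le Ce^{-c|y|}.
\]
Summing over $y\notin\Lambda_n$ proves the first claim. The claims about asymptotic cones follow by Borel--Cantelli from (d), and from (c) with $n=|y|$ and $W=\{u:|u|=1,\ \dist(u,\R^d\setminus K_p)\ge\eps\}$.

Finally, $\zeta(v)$ is well defined and finite because $K_p$ is closed, $e_1\in\inte K_p$ and $-e_1\notin K_p$. The point $v+te_1$ lies in $\inte K_p$ for $t>\zeta(v)$, and outside $K_p$ for $t<\zeta(v)$. Fix a rational $t\ne\zeta(v)$. By (c), (d) and Borel--Cantelli, almost surely the site $nv+\lfloor tn\rfloor e_1$ is eventually in $\mc{C}^*_o$ in the first case, and eventually outside it in the second. By \eqref{eq:fill}, $n^{-1}L_{nv}\to\zeta(v)$.
\end{proof}

\section{Asymptotic cones for Model \ref{mod:orthant}}
\label{sec:orthant}

For the orthant model, $K_p$ contains $[0,\infty)^d$ and is invariant under permutations of the coordinates. Also, the map $x\mapsto-x$ takes the law of $\mc{G}$ at $p$ to its law at $1-p$.

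\begin{proof}[Proof of Theorem \ref{thm:orthant}(III)]
By Theorem \ref{thm:general}, we need only identify the union of the cones. Let $p>p_c$, and suppose that $x\in K_p$ and $x\cdot\one\le0$. The other $d-1$ cyclic shifts of $x$ sum to $(x\cdot\one)\one-x$, which therefore lies in $K_p$. Adding $-(x\cdot\one)\one\in K_p$ shows that $-x\in K_p$, so $x=o$. Thus $x\cdot\one>0$ on $K_p\setminus\{o\}$.

By Corollary \ref{cor:right}, $K_{p_c}\subset\{x:x\cdot\one\ge0\}$. This cone contains a pair $\pm x\ne o$, and necessarily $x\cdot\one=0$. So $x^{[i]}\ne x^{[j]}$ for some $i,j$. Subtracting from $x$ its image under the transposition of $i$ and $j$, we see that $\pm(e_i-e_j)\in K_{p_c}$. By symmetry this holds for all $i,j$, so
\[
K_{p_c}=\{x:x\cdot\one\ge0\}.
\]
The convex set $\bigcup_{p>p_c}K_p$ has this half-space as its closure, and so contains the open half-space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orthant}(II)]
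Since $\mc{C}^*_o$ is non-increasing in $p$, we may shrink the interval $[p_1,p_2]$ and assume that $p_c<p_1<p_2<1$. A non-zero boundary point of $K_{p_2}$ is interior to $K_{p_1}$. So there is a point $x\in(\inte K_{p_1})\setminus K_{p_2}$. By (III), all but finitely many sites of a sufficiently narrow open cone around $x$ lie in $\mc{C}^*_o(p_1)\setminus\mc{C}^*_o(p_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orthant}(I)]
If $p_c<p<1$, use Theorem \ref{thm:general}(e) and $\mc{M}_o\subset\mc{M}^*_o$. If $p=1$ then $\mc{M}_o=\{o\}$. The case $p<1-p_c$ follows by reflection.

Now let $1-p_c<p<p_c$, and write $H_\pm=\{\pm ke_2:k\in\Z,\ k\ge0\}$. By \eqref{eq:pc}, almost surely $o\in\mc{C}^*_x$ for every $x$. By \eqref{eq:fill}, with the first two coordinates exchanged, every $\mc{C}_x$ meets $H_-$. Since $1-p<p_c$, reflection shows that every $\mc{C}_x$ also meets $H_+$.

The restriction of $\mc{G}$ to the plane spanned by $e_1,e_2$ is the planar orthant model. Let $\mc{B}'$ be the backward cluster of $o$ in that model. By \cite[Corollary 3.5]{HS1}, $\mc{B}'$ is infinite with positive probability for every $p\in(0,1)$. By \cite[Proposition 3.8]{HS1}, when infinite it is a.s.~the whole plane, or the region below the graph of a decreasing function, or the region above such a graph. As $o\in\mc{B}'$, in each case $\mc{B}'$ contains $H_-$ or $H_+$. So with positive probability every $\mc{C}_x$ meets $\mc{B}'$. On this event $\mc{B}_o=\Z^d$ and $\mc{M}_o=\mc{C}_o$. The latter is infinite, because one of the steps $e_1$, $-e_2$ is available at every site.
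\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orthant}(IV)]
For $p_c<p<1$ let $\gamma(p)=\min\{x\cdot\one:x\in K_p,\ \|x\|_1=1\}$. Then $\gamma(p)>0$ by (III), and $\gamma(p)<1$ because $e_1\in\inte K_p$. For $\eta<1$ we have $\inte V_\eta=\{x:x\cdot\one>\eta\|x\|_1\}$. So the strict inclusion in (III) shows that $\gamma$ is strictly increasing.

By \eqref{eq:fill}, for $p\in(0,1)$ a translate of $V_\eta$ contains $\mc{C}_o$ if and only if it contains $\mc{C}^*_o$. The latter property is increasing in $p$. No translate contains $\mc{C}_o$ when $p<p_c$, and $V_\eta$ itself does when $p=1$. Let $p_c<p<1$. If $\eta<\gamma(p)$ then by (III) the set $\mc{C}^*_o\setminus V_\eta$ is a.s.~finite. Since $\one\in\inte V_\eta$, it follows that $\mc{C}^*_o\subset V_\eta-n\one$ for some $n$. If $\eta>\gamma(p)$ then some interior point of $K_p$ lies outside $V_\eta$, and a.s.~no translate contains $\mc{C}^*_o$. Therefore
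\[
\tilde p_c(\eta)=\inf\big(\{p\in(p_c,1):\gamma(p)>\eta\}\cup\{1\}\big).
\]
This is the generalized inverse of a strictly increasing function, so it is continuous. Its value at $\eta=0$ is $p_c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHH} N.~Beaton, M.~Holmes and X.~Huang. Chemical distance for the half-orthant model. arXiv:2401.03647.

\bibitem{Bee} T.~Beekenkamp. Sharpness of the phase transition for the orthant model. \emph{Math. Phys. Anal. Geom.} 24 (2021). arXiv:2101.11308.

\bibitem{DTT} H.~Duminil-Copin, V.~Tassion and A.~Teixeira. The box-crossing property for critical two-dimensional oriented percolation. \emph{Probab. Theory Related Fields} 171 (2018).

\bibitem{Dur} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{HS1} M.~Holmes and T.~S.~Salisbury. Degenerate random environments. \emph{Random Structures Algorithms} 45 (2014). arXiv:1105.5201.

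\bibitem{HS2} M.~Holmes and T.~S.~Salisbury. Forward clusters for degenerate random environments. \emph{Combin. Probab. Comput.} 25 (2016). arXiv:1307.2787.

\bibitem{HS3} M.~Holmes and T.~S.~Salisbury. Phase transitions for degenerate random environments. \emph{ALEA} 18 (2021). arXiv:1911.03037.

\bibitem{HS4} M.~Holmes and T.~S.~Salisbury. A shape theorem for the orthant model. \emph{Ann. Probab.} 49 (2021). arXiv:1911.02615.

\bibitem{HS5} M.~Holmes and T.~S.~Salisbury. Percolation of terraces, and enhancements for the orthant model. arXiv:2208.13115.

\bibitem{Kes} H.~Kesten. \emph{Percolation Theory for Mathematicians}. Birkh\"auser, 1982.

\bibitem{Rei} D.~Reimer. Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} 9 (2000), 27--32.

\end{thebibliography}

\end{document}
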